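# Bose–Einstein condensate flow past a nonlinear barrier: a superfluid interval independent of the barrier strength and width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow of a repulsive Bose–Einstein condensate past a repulsive nonlinear barrier is studied in the full Gross–Pitaevskii equation. In one dimension, the known hydrodynamic velocity $v_-$ is shown to be the exact infimum of the critical velocity over all barriers of a given height. For every fixed profile, the superfluid interval closes as the inverse of the height. In two and three dimensions it need not close. For a wide radial barrier with core radius $a$ and outer radius $b$, a stable vortex-free flow exists for all $v\le c_0a/b$, where $c_0$ is an absolute constant. Thus, for a fixed compactly supported profile, one interval of velocities is superfluid for all strengths and all large widths. For Gaussian and $1/\cosh$ profiles the interval shrinks at most logarithmically with the strength.

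## I. Introduction

A condensate passes an obstacle without drag when its velocity is below a critical value. For a linear potential in one dimension, this value has been found for narrow and for slowly varying barriers [1–3]. Rigorous existence results for general repulsive potentials are due to Mariş [4]. They were recently extended by Arcoya, López-Martínez and Martínez-Teruel [5], who also proved nonexistence near the sound velocity.

In two dimensions, the study of the critical velocity goes back to Frisch, Pomeau and Rica [6]. Lin and Wei [7] constructed steady flows past a fixed impenetrable body at small healing length. For a wide penetrable disk, the hydraulic calculation of Ref. [8] gives a critical velocity that falls to zero as the height approaches the chemical potential. Simulations of Gaussian obstacles show a minimum near the same height [9].

Abdullaev, Galimzyanov and Ismatullaev [10] considered a *nonlinear* barrier, that is, a local increase of the scattering length. For a wide barrier in a quasi 1D condensate they found a superfluid interval $0<v<v_-$ at every barrier strength. Their derivation neglects the quantum pressure, and stability was examined by simulation. Moreover, $v_-$ tends to zero as the strength grows. This leaves two questions. Does the interval exist in the exact equation? Can it be made independent of the strength?

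In this work both questions are answered. Theorem 1 gives the exact one-dimensional statement for barriers of any shape and width, and shows that there the interval must close. The main result, Theorem 2, shows that in two and three dimensions it can be independent of both strength and width. An expansion about a fixed barrier does not give this, because the density contrast is unbounded and the barrier edge carries a boundary layer. The proof rests on estimates that use the monotonicity of the density in place of a bound on its contrast.

## II. The model

In the units of Ref. [10], where the background density and the sound velocity equal one, the Gross–Pitaevskii (GP) equation in $d$ dimensions is
$$i\psi_t+\tfrac12\Delta\psi-|\psi|^2\psi=V(x+vte_1)|\psi|^2\psi .$$
Here $V\ge0$ is bounded and vanishes at infinity. Put $g=1+V$. After a Galilean transformation to the barrier frame, a steady vortex-free flow has the form $Re^{i\phi-i(1+v^2/2)t}$, with $R>0$ and $\phi$ single valued. It satisfies
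$$-\tfrac12\Delta R+\big[gR^2-1+\tfrac12(|\nabla\phi|^2-v^2)\big]R=0,\qquad \nabla\cdot(R^2\nabla\phi)=0, \tag{1}$$
with $R\to1$ and $\nabla\phi\to ve_1$ at infinity.

Multiplying this flow by $1+\xi+i\tau$ changes the energy at fixed chemical potential, to second order, by
$$Q(\xi,\tau)=\int R^2\big[\tfrac12|\nabla\xi|^2+\tfrac12|\nabla\tau|^2+2\xi\nabla\phi\cdot\nabla\tau+2gR^2\xi^2\big]dx .$$
We call the flow *stable* if
$$Q\ge c\int R^2(|\nabla\xi|^2+|\nabla\tau|^2+\xi^2)\,dx$$
for some $c>0$ and all test functions. This is the Landau criterion for a nonuniform flow. Since the linearized dynamics conserves $Q$, it also excludes growing Bogoliubov modes.

The critical velocity $v_c$ is the supremum of those $\bar v$ for which a stable vortex-free flow exists at every $0<v<\bar v$. Long waves far from the barrier give $v_c\le1$.

### A. Quasi 1D barrier of arbitrary width

Let $V_m=\sup V$ and $g_m=1+V_m$. The velocity $v_-(V_m)$ of Ref. [10] is the root in $(0,1]$ of
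$$(g_mv)^{2/3}=\frac{2+v^2}{3}.$$

**Theorem 1.** *Let $d=1$ and let $V$ be measurable.*

*(i) A stable flow exists for every $0<v<v_-(V_m)$.*

*(ii) If $g\ge g_1$ on an interval of length $2\ell$ and (1) has a solution with $v>0$, then*
$$(g_1v)^{2/3}\le\frac{2+v^2}{3}+\frac{2\pi^2}{\ell^2}. \tag{2}$$

*Proof.* Since $R^2\phi'=v$, the system (1) reduces to
$$R''=f(x,R):=v^2R^{-3}+2gR^3-(2+v^2)R .$$
The function $f$ is convex in $R$.

(i) Let $R_*=(v^2/g_m)^{1/6}<1$. Then $f(x,1)\ge0$ and
$$f(x,R_*)\le R_*\big[3(g_mv)^{2/3}-2-v^2\big]=:-\varepsilon_0<0 .$$
The method of sub- and supersolutions [11] gives a solution with $R_*\le R\le1$. Any limit of its translates to infinity solves the equation with $g=1$. By convexity, the right-hand side of that equation is negative on $[R_*,1)$. The limit is therefore bounded and concave, hence equal to $1$. Thus $R\to1$.

Convexity also shows that $D=R-R_*\in[0,1]$ satisfies
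$$-D''+f_R(x,R)D\ge\varepsilon_0 .$$
In particular $D>0$. Multiplying by $w^2/D$ and integrating gives $\int(w'^2+f_Rw^2)\ge\varepsilon_0\int w^2$. With $w=R\xi$ one has
$$2Q=\int\big[w'^2+f_Rw^2+R^2(\tau'+2\phi'\xi)^2\big]dx .$$
All coefficients are bounded, so the flow is stable.

(ii) Suppose $\varepsilon=(g_1v)^{2/3}-(2+v^2)/3>0$, and put $z=g_1^{1/2}(g_1v)^{-1/3}R$. Since $z^{-3}+2z^3\ge3z$, on the interval we have
$$z''\ge\varepsilon(z^{-3}+2z^3)\ge\tfrac{\varepsilon}{4}(1+z)^3 .$$
Start at the midpoint, where $Y=1+z$ equals $Y_0\ge1$, and move in a direction in which $Y$ does not initially decrease. Then $Y'^2\ge\varepsilon(Y^4-Y_0^4)/8$. Hence
$$\ell\le\sqrt{8/\varepsilon}\int_1^\infty (Y^4-1)^{-1/2}dY\le\frac{\pi}{2}\sqrt{8/\varepsilon},$$
which is (2). ∎

Consider $V=\lambda\mathcal V(x/L)$ with a continuous profile of maximum $1$. Theorem 1 gives $v_c\ge v_-(\lambda)$ for all $L$, and $v_c\to v_-(\lambda)$ as $L\to\infty$. So $v_-$ is the exact infimum of $v_c$ at given height. At fixed $L$, the theorem places $v_c$ between two positive multiples of $1/(1+\lambda)$. No quasi 1D barrier has a superfluid interval independent of its strength.

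### B. Wide obstacle in two and three dimensions

From now on $d=2$ or $3$, $r=|x|$, and $\vartheta$ is the angle between $x$ and $e_1$. The barrier $V(r)$ is nonincreasing and may be discontinuous. We describe it by any two radii $1\le a\le b$ such that
$$g(r)\ge\frac{g(0)}{1+r/a}\quad(r<2a),\qquad V(r)\le\frac br\quad(r\ge b). \tag{3}$$
Let $R_0$ be the amplitude of the condensate at rest, constructed in Lemma 1 below.

**Theorem 2.** *There are absolute constants $c_0,C>0$ with the following property. If (3) holds and $0<\delta:=vb/a\le c_0$, then (1) has a stable vortex-free solution with*
$$|R/R_0-1|\le C\delta^2,\qquad|\nabla\phi|\le C\delta .$$
*In particular, $v_c\ge c_0a/b$.*

The density of this solution is even in $x_1$, so the barrier feels no drag.

The height $V(0)$ does not enter the constants. For $V=\lambda\mathcal V(r/L)$ with $\mathcal V(0)=1$, one has $g(r)/g(0)\ge\mathcal V(r/L)$. Checking (3) gives the following bounds for **all** $\lambda\ge0$ and all $L$ with $a\ge1$.

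| Profile $\mathcal V(x)$ | $a$ | $b$ | Lower bound on $v_c$ |
|---|---|---|---|
| $1$ for $x<1$, otherwise $0$ | $L/2$ | $L$ | $c_0/2$ |
| $\mathcal V\ge1-Kx$, and $\mathcal V=0$ for $x\ge1$ | $L/(3K)$ | $L$ | $c_0/(3K)$ |
| $e^{-x^2}$ | $L/2$ | $L\sqrt{\ln(e+\lambda)}$ | $c_0/\big(2\sqrt{\ln(e+\lambda)}\big)$ |
| $1/\cosh x$ | $L/2$ | $L[2+\ln(1+\lambda)]$ | $c_0/[4+2\ln(1+\lambda)]$ |

The last row includes the radial version of the profile used in Ref. [10].

The proof occupies Secs. II C–E. Throughout the proof, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

### C. The condensate at rest

We shall factor out $R_0$, as is done for Ginzburg–Landau problems with pinning [12]. Write
$$\sigma=R_0^2,\qquad G=g\sigma,\qquad s=R_0'/R_0,\qquad p=r^{d-1}\sigma .$$
At $v=0$, Eq. (1) becomes
$$s'+s^2+(d-1)s/r=2G-2 . \tag{4}$$

**Lemma 1.** *There is a nondecreasing radial solution with $g(0)^{-1/2}\le R_0\le1$ such that:*

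*(i) $1\le G(0)\le C$, and for $r\le a$ both $\sigma/\sigma(0)-1$ and $G-G(0)$ are $O((r/a)^{1/2})$;*

*(ii) for $r\le1$, one has $\frac12\le G\le C$, $s\le Cr$ and $|s'|\le C$;*

*(iii) $1-\sigma\le Cb/r$ for all $r$.*

*Proof.* Take $M=3g(0)$. Starting from $R=1$, iterate
$$R\mapsto(M-\tfrac12\Delta)^{-1}\big[(M+1)R-gR^3\big].$$
The iterates decrease and stay above every subsolution with values in $[0,1]$. They are nondecreasing in $r$, because $g$ is nonincreasing and convolution with a radially decreasing kernel preserves radial monotonicity. Their limit is $R_0$.

The constant $g(0)^{-1/2}$ is a subsolution. So is $g(r_1)^{-1/2}\tanh(r-r_1)_+$ for any $r_1>0$. For $r\ge2b$, the choice $r_1=r/2$ gives $\sigma\ge\tanh^2(r/2)/(1+2b/r)$. This proves (iii).

For (i) and (ii) we use a Keller–Osserman bound [13]. Let $z=g(0)^{1/2}R_0\ge1$, $\rho\le2a$ and $k^2=1+\rho/a\le3$. By (3),
$$\Delta z\ge2z(z^2/k^2-1)\qquad(r<\rho).$$
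The function $\beta=4\rho/(\rho^2-r^2)$ satisfies $\Delta\beta\le\beta^3/2$. Hence $k+\beta$ obeys the opposite inequality and is infinite at $r=\rho$. The maximum principle gives $z\le k+\beta$.

For $1\le r\le a$, choose $\rho=\max(2r,\sqrt a)$. This yields $z(r)-1\le C(r/a)^{1/2}$. For $r\le1$, monotonicity then gives $z-1\le Ca^{-1/2}$. Therefore $\Delta z\le2z(z^2-1)\le Ca^{-1/2}$, and $0\le z'\le Cra^{-1/2}$. Since $G=z^2g/g(0)$, statements (i) and (ii) follow from (3) and (4). ∎

The response of the amplitude is governed by
$$\mathcal L=-\mathcal A+2G,\qquad \mathcal A=\tfrac12\Delta+s\partial_r .$$
On spherical harmonics of degree $l$ it acts as an operator $\mathcal L_l$ that contains the additional term $\kappa_l/(2r^2)$. Here
$$\kappa_l=lN_l,\qquad N_l=l+d-2 .$$

For each fixed barrier, $\mathcal L$ has bounded coefficients and $G\ge1/g(0)$, so $\mathcal L$ is invertible on bounded functions. However, $G$ can be very large or very small near the barrier edge. The next lemma gives bounds that are nevertheless uniform.

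**Lemma 2.** *Let $\alpha>0$ be a sufficiently small absolute constant, and let $\varrho=(1+r^2)^{1/2}$. Take $n=\varrho^{\pm\alpha}$ if $l=0$, and $n=r^{\pm\alpha}$ if $l\ge1$. For bounded $F$,*
$$|F|\le(1+G)n\quad\Longrightarrow\quad|\mathcal L_l^{-1}F|\le Cn . \tag{5}$$
*Moreover, for all test functions $\xi$,*
$$\int\sigma\big(\tfrac12|\nabla\xi|^2+2G\xi^2\big)\ge c\int\sigma\xi^2 . \tag{6}$$

*Proof.* We use the bounded supersolution
$$H=\Phi(S),\qquad \Phi(S)=3-\frac1{1+S},\qquad S=\min(r,1)\,s,$$
for which $2\le H\le3$. Since $g$ is nonincreasing, $G'\le2sG$ as distributions. Differentiating (4) gives
$$\mathcal As\le2Gs+\frac{(d-1)s}{2r^2},\qquad \mathcal A(rs)\le2Grs+2G-2 .$$
We claim that
$$\mathcal LH\ge c\,(1+G+s+|H'|). \tag{7}$$

For $r<1$, concavity of $\Phi$ gives $\mathcal LH\ge2G[\Phi-(1+S)\Phi']\ge2G$. Then (7) follows from Lemma 1(ii). At $r=1$ the derivative $S'$ jumps downward, which contributes with the favorable sign.

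For $r>1$, using $\Phi-s\Phi'\ge2$ and $d\le3$, we get
$$\mathcal LH\ge\frac{s'^2}{(1+s)^3}+4G-\frac{s}{(1+s)^2}.$$
There are two cases.

- If $G\ge(2+s^2)/8$, the last term is at most $\frac14\le G$ in size, and $G\ge c(1+s)$.
- Otherwise (4) gives $-s'\ge\frac34(2+s^2)$, so that $s'^2\ge2s(1+s)$. The last term is then at most half of the first, and the first is at least $c(1+s)$.

In both cases $2|H'|\le1+s'^2/(1+s)^3$. This proves (7).

Next,
$$\mathcal L_l(Hn)=n\mathcal LH+\frac{\kappa_l}{2r^2}Hn-H'n'-H\mathcal An .$$
For $l=0$, the last two terms are bounded by $C\alpha(1+s+|H'|)n$. For $l\ge1$, they are bounded by $C\alpha(r^{-2}+s+|H'|)n$, where Lemma 1(ii) is used for $r\le1$. Thus $\mathcal L_l(Hn)\ge c(1+G)n$ for small $\alpha$.

The maximum principle now gives (5). At infinity it is applied after adding an arbitrarily small multiple of the growing supersolution. At the origin, modes with $l\ge1$ vanish.

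Finally, multiplying $\mathcal LH\ge cH$ by $\sigma\xi^2/H$ and integrating by parts gives (6). ∎

### D. The velocity field

Let $Z_l=\cos l\vartheta$ for $d=2$, and let $Z_l$ be the Legendre polynomial of degree $l$ in $\cos\vartheta$ for $d=3$. Then $|Z_l|\le1$ and $|\partial_\vartheta Z_l|\le l$. We use the classical product formula [14]
$$Z_jZ_k=\sum_lc^{\,l}_{jk}Z_l,\qquad c^{\,l}_{jk}\ge0,\qquad\sum_lc^{\,l}_{jk}=1,$$
in which $|j-k|\le l\le j+k$ and $j+k+l$ is even. Applying the spherical Laplacian to it gives
$$\nabla_SZ_j\cdot\nabla_SZ_k=\tfrac12\sum_lc^{\,l}_{jk}(\kappa_j+\kappa_k-\kappa_l)Z_l . \tag{8}$$
For such triples $|\kappa_j+\kappa_k-\kappa_l|\le4jk$, and the same holds after any permutation of the indices.

For $l\ge1$, let $f_l>0$ be the solution of $(pf_l')'=\kappa_lpf_l/r^2$ that is regular at the origin. Put $y_l=rf_l'/(lf_l)>0$ and $\nu=2rs\ge0$. With a dot denoting the derivative in $t=\ln r$,
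$$\dot y_l=N_l-(d-2+\nu)y_l-ly_l^2,\qquad y_l|_{r=0}=1 . \tag{9}$$
Write $f_1=rA$. Then $vrA\cos\vartheta$ is the phase to first order in $v$.

**Lemma 3.** *For all $j,l\ge1$,*
$$y_1\le y_l\le1,\qquad y_j\le\max(1,j/l)\,y_l . \tag{10}$$
*One can normalize $A(\infty)=1$. Then $1\le A\le Cb/a$, and:*

- *for $r\le a$, $y_1\ge c$, and both $1-y_1$ and $A/A(0)-1$ are $O((r/a)^{1/2})$;*
- *for $a\le r\le b$, $A\le Cb/r$;*
- *for $r\ge b$, both $1-y_1$ and $A-1$ are $O((b/r)^{1/2})$.*

*Proof.* Let $j>l$ and $m_l=y_l/N_l$. Equation (9) gives
$$\begin{aligned}
\tfrac{d}{dt}(1-y_l)&=\nu y_l-[d-2+l(1+y_l)](1-y_l),\\
\tfrac{d}{dt}(y_j-y_l)&=(j-l)(1-y_l^2)-[d-2+\nu+j(y_j+y_l)](y_j-y_l),\\
\tfrac{d}{dt}(m_l-m_j)&=(\kappa_j-\kappa_l)m_j^2-[d-2+\nu+\kappa_l(m_j+m_l)](m_l-m_j).
\end{aligned}$$
Integrating these equations in turn from $t=-\infty$ shows that all three differences are nonnegative. Since $N_j/N_l\le j/l$, this proves (10).

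As $\dot A=(y_1-1)A$, the function $A$ is nonincreasing. Integrating the equation for $f_1$ therefore gives
$$y_1(r)\ge\frac{d-1}{r^{d-1}}\int_0^r\frac{\sigma(r')}{\sigma(r)}\,r'^{\,d-2}dr' .$$
The bounds on $y_1$ follow from Lemma 1(i) and from $1-\sigma\le C(b/r)^{1/2}$. The bounds on $A$ follow from $A=\exp\int_r^\infty(1-y_1)\,dr'/r'$. ∎

Fix $\alpha\le\frac12$ so small that Lemma 2 holds and $\alpha\le y_1$ for $r\le a$. Introduce the weight and norm
$$\omega(r)=\min(r/a,\,a/r)^\alpha,\qquad |F|_\omega=\sup|F|/\omega .$$
Consider a sequence $(F_l(r))$ indexed either by the even or by the odd nonnegative integers, and let $F_*$ be its first member. Set
$$\|F\|=|F_*(0)|+\big|F_*-F_*(0)\mathbf 1_{r\le a}\big|_\omega+\sum_{l\ge2}l\,|F_l|_\omega ,$$
where $F_*(0)$ is the limit at $r=0$.

Functions $\eta=\sum_{l\text{ even}}\eta_lZ_l$ of finite norm form a Banach space $X$. The product formula gives $\|\eta\tilde\eta\|\le C\|\eta\|\|\tilde\eta\|$.

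We seek the phase in the form
$$\phi=v(rA\cos\vartheta+\chi),\qquad \chi=rA\sum_{l\text{ odd}}\frac{U_l}{l}Z_l,\qquad\partial_r\chi=A\sum_{l\text{ odd}}y_lW_lZ_l , \tag{11}$$
with the norm $\|\chi\|=\|U\|+\|W\|$. Such $\chi$ also form a Banach space. Necessarily $U_1(0)=W_1(0)$, and $|\nabla\chi|\le CA\|\chi\|$.

The factor $y_l$ in (11) records that radial motion is suppressed where the density rises steeply. This is what makes the estimates below independent of the contrast. We write $\bar U,\bar W$ for the sequences $U,W$ with $1$ added to their first members.

**Lemma 4.** *For $\|\chi\|\le1$, the function $q=|\nabla\phi|^2-v^2$ lies in $X$ and $\|q\|\le C\delta^2$. On this ball, the map $\chi\mapsto q$ has Lipschitz constant at most $C\delta^2$.*

*Proof.* At $\chi=0$,
$$q=v^2\big[A^2-1-A^2(1-y_1^2)\cos^2\vartheta\big].$$
By Lemma 3, this is a constant $O(\delta^2)$ plus $O(\delta^2\omega)$ for $r\le a$. It is $O(v^2b^2/r^2)$ for $a\le r\le b$, and $O(v^2(b/r)^{1/2})$ for $r\ge b$. The last two expressions are both $O(\delta^2\omega)$. So $\|q\|\le C\delta^2$ at $\chi=0$.

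In general, (8) gives
$$|\nabla\phi|^2=v^2A^2\sum_{j,k,l}c^{\,l}_{jk}\Big[y_jy_k\bar W_j\bar W_k+\frac{\kappa_j+\kappa_k-\kappa_l}{2jk}\bar U_j\bar U_k\Big]Z_l .$$
Every term with $(j,k)\ne(1,1)$ contains a factor bounded by a multiple of $\omega$. Since $l\le2jk$ and $vA\le C\delta$, these terms have total norm at most $C\delta^2\|\chi\|$.

The term $(1,1)$ differs from its value at $\chi=0$ by
$$v^2A^2\big[y_1^2(2W_1+W_1^2)\cos^2\vartheta+(2U_1+U_1^2)\sin^2\vartheta\big].$$
Because $U_1(0)=W_1(0)$, its limit at the origin does not depend on the angle. By Lemma 3 its norm is also at most $C\delta^2\|\chi\|$. All these expressions are linear or quadratic in $\chi$, so the same estimates give the Lipschitz bound. ∎

**Lemma 5.** *For $h\in X$ and $\phi$ as in (11), the equation*
$$\nabla\cdot(\sigma\nabla\tilde\chi)=-v^{-1}\nabla\cdot(\sigma h\nabla\phi) \tag{12}$$
*has a solution $\tilde\chi$ that is linear in $h$, affine in $\chi$, and satisfies $\|\tilde\chi\|\le C\|h\|(1+\|\chi\|)$. Its part linear in $\chi$ has norm at most $C\|h\|\|\chi\|$.*

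*Proof.* Define $P_l$ and $T_l$ by
$$h\,\partial_r\phi=vA\sum_ly_lP_lZ_l,\qquad \nabla_S\cdot(h\nabla_S\phi)=-vrA\sum_lN_lT_lZ_l .$$
By the product formula and (8),
$$P_l=\sum_{k,j}c^{\,l}_{kj}\frac{y_j}{y_l}h_k\bar W_j,\qquad T_l=\sum_{k,j}c^{\,l}_{kj}\frac{\kappa_j+\kappa_l-\kappa_k}{2jN_l}h_k\bar U_j .$$
The fraction in $T_l$ is at most $2$ in modulus. By (10), $l\,y_j/y_l\le\max(j,l)\le j(1+k)$.

The pair $(k,j)=(0,1)$ contributes $h_0\bar W_1$ to $P_1$ and $h_0\bar U_1$ to $T_1$. Every other pair contains a factor bounded by a multiple of $\omega$. Hence
$$\|P\|+\|T\|\le C\|h\|(1+\|\chi\|),\qquad P_1(0)=T_1(0). \tag{13}$$

Let $\tilde U_l,\tilde W_l$ be the amplitudes of $\tilde\chi$. The $l$th component of (12) is
$$\big(pAy_l(\tilde W_l+P_l)\big)'=\frac{p}{r}N_lA(\tilde U_l+T_l).$$
The definition (11) also requires $\dot{\tilde U}_l=ly_l\tilde W_l-y_1\tilde U_l$. Substitute $\tilde W_l=\tilde U_l+\zeta_l-P_l$ and use (9). The two equations become triangular:
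$$\dot\zeta_l=-\Big(y_1+\frac{N_l}{y_l}\Big)\zeta_l+\frac{N_l}{y_l}T_l+ly_lP_l, \tag{14}$$
$$\dot{\tilde U}_l=B_l\tilde U_l+ly_l(\zeta_l-P_l),\qquad B_l=ly_l-y_1 . \tag{15}$$
The possibly large coefficient $\nu$ has dropped out.

*Integration of (14).* We integrate from $t=-\infty$. The damping rate is at least $N_l/y_l\ge1\ge2\alpha$, and the source is at most $(N_l/y_l)(|T_l|+|P_l|)$. Since $|\dot\omega|\le\alpha\omega$, comparison with a multiple of $\omega$ gives
$$|\zeta_l|_\omega\le2(|T_l|_\omega+|P_l|_\omega)\qquad(l\ge3).$$

For $l=1$, Eq. (14) is unchanged when the same constant is subtracted from $\zeta_1$, $P_1$ and $T_1$. For $r\le a$ we subtract $P_1(0)=T_1(0)$ and apply the same comparison. For $r>a$ we apply it without subtraction, starting from $r=a$. Altogether,
$$|\zeta_l-P_l|\le K_l\,\omega,\qquad\sum_l lK_l\le C(\|P\|+\|T\|). \tag{16}$$

*Integration of (15).* We integrate from $t=+\infty$:
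$$\tilde U_l(t)=-\int_t^\infty \exp\Big(-\int_t^{t'}B_l\Big)\,ly_l\,(\zeta_l-P_l)\,dt' .$$
For $l\ge3$, the bounds (10) give $B_l\ge\frac23ly_l$. The weight $\omega$ increases only for $r\le a$, and there $B_l\ge2y_1\ge2\alpha$. Hence
$$\omega(t')\le\omega(t)\exp\Big(\tfrac12\int_t^{t'}B_l\Big)\qquad(t'\ge t),$$
and so $|\tilde U_l|\le3K_l\omega$.

For $l=1$ we have $B_1=0$. Since $\int\omega\,dt=2/\alpha$, we get $|\tilde U_1(0)|\le CK_1$. Likewise, $\tilde U_1-\tilde U_1(0)=O(K_1\omega)$ for $r\le a$, and $\tilde U_1=O(K_1\omega)$ for $r\ge a$.

Together with (13) and (16), these estimates bound $\|\tilde U\|$ and $\|\tilde W\|$ as claimed. The part linear in $\chi$ is estimated in the same way, with $U,W$ in place of $\bar U,\bar W$.

The series for $\nabla\tilde\chi$ converges uniformly, so (12) holds weakly for $x\ne0$. The flux is bounded and $d\ge2$, so it holds across the origin as well. ∎

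### E. The steady solution and its stability

**Lemma 6.** *For $F\in X$, one has $\|\mathcal L^{-1}F\|+\|\mathcal L^{-1}(GF)\|\le C\|F\|$.*

*Proof.* Let $\|F\|=1$. For $l\ge2$, apply (5) with both signs of the exponent.

For $l=0$, let $E$ be $F_0$ or $GF_0$, and let $\eta_0=\mathcal L_0^{-1}E$. Since $a\ge1$, we have $|E|\le C(1+G)(a/\varrho)^\alpha$. Thus (5) gives $|\eta_0|\le C\omega$ for $r\ge a$.

Put $e_0=E(0)/(2G(0))$. By Lemma 1(i),
$$|\mathcal L_0(\eta_0-e_0)|=|E-2Ge_0|\le C(1+G)(\varrho/a)^\alpha .$$
Hence $|\eta_0-e_0|\le C(\varrho/a)^\alpha$. This bounds $\eta_0(0)$ and gives $|\eta_0-\eta_0(0)|\le C\omega$ for $1\le r\le a$.

For $r\le1$, the equation now gives $|(p\eta_0')'|\le Cpa^{-\alpha}$. Since $p$ is increasing, $|\eta_0-\eta_0(0)|\le Cr^2a^{-\alpha}\le C\omega$. ∎

*Proof of Theorem 2.* Put $R=R_0(1+\eta)$ and $h=2\eta+\eta^2$. Define a map $(\eta,\chi)\mapsto(\tilde\eta,\tilde\chi)$ by Lemma 5 and by
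$$\tilde\eta=-\mathcal L^{-1}\big[G(3\eta^2+\eta^3)+\tfrac12q(1+\eta)\big].$$
Its fixed points solve (1).

On the set $\|\eta\|\le K\delta^2\le1$, $\|\chi\|\le1$, Lemmas 4–6 give
$$\|\tilde\eta\|\le C_1\delta^2+CK^2\delta^4,\qquad\|\tilde\chi\|\le CK\delta^2 ,$$
with $C_1$ absolute. With $K=2C_1$, the set is invariant for small $\delta$. For two points of the set, the same lemmas give
$$\|\tilde\eta-\tilde\eta'\|\le C\delta^2(\|\eta-\eta'\|+\|\chi-\chi'\|),$$
$$\|\tilde\chi-\tilde\chi'\|\le C\|\eta-\eta'\|+C\delta^2\|\chi-\chi'\| .$$
In the norm $\|\eta\|+\delta\|\chi\|$, the map therefore has Lipschitz constant at most $C\delta$. It is a contraction once $\delta\le c_0$ with $c_0$ a small absolute constant.

The fixed point satisfies $|\eta|\le C\delta^2\le\frac12$ and $|\nabla\phi|\le CvA\le C\delta$. The conditions at infinity hold because $\omega\to0$ and $R_0,A,y_1\to1$.

For stability, use
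$$2|\xi\nabla\phi\cdot\nabla\tau|\le\tfrac14|\nabla\tau|^2+4|\nabla\phi|^2\xi^2 .$$
Since $R^2$ is comparable to $\sigma$, inequality (6) gives
$$Q\ge c\int\sigma(|\nabla\xi|^2+|\nabla\tau|^2+\xi^2)-C\delta^2\int\sigma\xi^2 .$$
Decreasing $c_0$ if necessary completes the proof. ∎

Stability persists at the nonlinear level. For the perturbed wave function $uRe^{i\phi}$, with $u-1\in H^1$, the excess energy is
$$\mathcal E(u)=\int R^2\Big[\tfrac12|\nabla u|^2+\nabla\phi\cdot\mathrm{Im}\big((\bar u-1)\nabla u\big)+\tfrac12gR^2(|u|^2-1)^2\Big]dx .$$
We measure the perturbation by $e(u)=\int\big[|\nabla u|^2+(|u|^2-1)^2\big]dx$.

**Proposition 1.** *For each flow of Theorem 2 there are $\gamma,\varepsilon>0$ such that $\mathcal E(u)\ge\gamma\,e(u)$ whenever $e(u)\le\varepsilon$.*

*Proof.* Here constants may depend on the barrier. As in Ref. [15], let $u_1$ be $u$ mollified on the unit scale. The norms $\|u-u_1\|_{H^1}$ and $\|\nabla u_1\|_{L^2\cap L^\infty}$ are $O(\sqrt e)$. By the Poincaré inequality on unit balls, $|u_1|-1$ is $O(\sqrt e)$ in $L^2\cap L^\infty$.

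For small $e$ we can therefore write $u_1=|u_1|e^{i\Theta}$. Since $d\ge2$, we may take $\Theta\in H^1\cap L^\infty$. Then $u=e^{i\Theta}(1+\xi+i\tau)$, with
$$\|\xi\|_{H^1}+\|\tau\|_{H^1}+\|\nabla\Theta\|_{L^2\cap L^\infty}=O(\sqrt e).$$
A direct computation gives
$$\mathrm{Im}\big((\bar u-1)\nabla u\big)=\nabla(\Theta+\tau-\mathrm{Im}\,u-\xi\tau)+2\xi\nabla(\Theta+\tau)+(\xi^2+\tau^2)\nabla\Theta .$$
The first term is the gradient of a $W^{1,1}$ function. It drops out of $\mathcal E$ because $R^2\nabla\phi$ is bounded and divergence free. The Sobolev inequality now yields
$$\mathcal E=Q(\xi,\Theta+\tau)+O(e^{3/2}),$$
$$e=\int\big[|\nabla\xi|^2+|\nabla(\Theta+\tau)|^2+4\xi^2\big]dx+O(e^{3/2}).$$
The claim follows from the lower bound on $Q$. ∎

Consequently, an energy-conserving solution that is continuous in $H^1$ and starts close enough to the steady flow in $H^1$ satisfies $e(u(t))\le\mathcal E(u(0))/\gamma$ for all times.

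### F. Barriers with long tails

The logarithms in the table have the correct order in the hydrodynamic approximation used in Ref. [10]. There the local sound velocity $c_s$ is given by
$$c_s^2=gR^2=1+\tfrac12(v^2-|\nabla\phi|^2),$$
and the continuity equation becomes
$$\mathcal M\phi:=\sum_{i,j}\Big(\delta_{ij}-\frac{\phi_i\phi_j}{c_s^2}\Big)\phi_{ij}-\frac{g'}{g}\,\partial_r\phi=0 . \tag{17}$$

**Proposition 2.** *Let $V$ be smooth and nonincreasing, with $-g'/g\ge1/(4L)$ for $L\le r\le b_1$. Suppose (17) has a $C^2$ solution that is odd in $x_1$, with $|\nabla\phi|<c_s$ everywhere and $\nabla\phi\to ve_1$. Then $v\le CL/b_1$, with $C$ absolute.*

*Proof.* The subsonic condition implies $v\le1$ and $|\nabla\phi|\le1$. Regard $\mathcal M$ as a linear elliptic operator. Its coefficient matrix lies between $0$ and the identity.

In the half-space $x_1>0$ we have $\mathcal Mx_1\ge0$. By oddness, $\phi=(v+o(1))x_1$ at infinity. The maximum principle gives $\phi\ge vx_1$ there.

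In the region $KL<r<b_1$, $x_1>0$, with $K\ge1$, consider
$$F=vb_1(\cos\vartheta-KL/r).$$
Its second derivatives are bounded by $Cvb_1/r^2$, while the drift term of $\mathcal MF$ is at least $Kvb_1/(4r^2)$. So $\mathcal MF\ge0$ for a large absolute $K$. On the boundary $F\le\phi$, and hence $F\le\phi$ throughout the region.

If $b_1\ge2KL$, this gives $vb_1/2\le\phi(2KLe_1)\le2KL$. Otherwise the claim follows from $v\le1$. ∎

For large $\lambda$, the hypothesis holds with $b_1=L\sqrt{\ln\lambda}$ for the Gaussian, and with $b_1=L\ln\lambda$ for the $1/\cosh$ profile. The resulting upper bounds, $C/\sqrt{\ln\lambda}$ and $C/\ln\lambda$, have the same order as the lower bounds of Theorem 2.

## III. Conclusion

The superfluid interval predicted in Ref. [10] exists in the exact GP equation for quasi 1D barriers of every shape and width, and its endpoint $v_-$ is optimal at given height. In one dimension the whole current must cross the depleted region, and the interval closes as $1/\lambda$.

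In two and three dimensions, a stable vortex-free flow exists for all $v\le c_0a/b$. For a fixed compactly supported profile this interval is independent of both the strength and the width of a wide barrier. This contrasts with the hydraulic prediction for a linear barrier [8]. Physically, a nonlinear barrier lowers the density without lowering the hydrodynamic sound velocity, and the flow around it amplifies the velocity by at most a constant times $b/a$.

The constant $c_0$ has not been computed, and Theorem 2 assumes a radial nonincreasing barrier. The matching upper bounds for long tails are proved only in the hydrodynamic approximation. Extending them to the full equation, and treating barriers of general shape, remain open.

## References

1. V. Hakim, Phys. Rev. E **55**, 2835 (1997).
2. A. M. Leszczyszyn, G. A. El, Yu. G. Gladush, and A. M. Kamchatnov, Phys. Rev. A **79**, 063608 (2009).
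3. J. Huynh, M. Albert, and P.-É. Larré, arXiv:2110.02064.
4. M. Mariş, Proc. Roy. Soc. Edinburgh A **133**, 409 (2003).
5. D. Arcoya, S. López-Martínez, and M. Martínez-Teruel, arXiv:2612.21901.
6. T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **69**, 1644 (1992).
7. F. Lin and J. Wei, arXiv:1804.09750.
8. J. Huynh, F. Hébert, M. Albert, and P.-É. Larré, arXiv:2305.01293.
9. H. Kwak, J. H. Jung, and Y. Shin, arXiv:2210.04403.
10. F. Kh. Abdullaev, R. M. Galimzyanov, and Kh. N. Ismatullaev, arXiv:1201.0956.
11. D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).
12. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
13. J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).
14. R. Askey, *Orthogonal Polynomials and Special Functions* (SIAM, Philadelphia, 1975), Lecture 5.
15. P. Gérard, Ann. Inst. H. Poincaré Anal. Non Linéaire **23**, 765 (2006).
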